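\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{problem}{Problem}

\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\tr}{tr}
\newcommand{\io}{\int_\Omega}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fe}{\mathfrak{e}}

\title[Hardy's inequality and the logarithmic Keller--Segel system]
{Hardy's inequality and the logarithmic Keller--Segel system beyond $\chi=\frac{n}{n-2}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that solutions of the Keller--Segel system with logarithmic sensitivity are global and bounded for $\chi\le 7/2$ in dimension three, and for $\chi$ up to a number larger than $2$ in dimension four. The data are arbitrary and no symmetry is assumed. The result covers the parabolic-elliptic system, and the fully parabolic system when the relaxation time of the signal is below an absolute constant. In these regimes it gives boundedness in the whole expected range $\chi<n/(n-2)$, and shows that $n/(n-2)$ is not the threshold for blow-up. The proof rests on Hardy's inequality for the potential of the cell density, whose constant improves considerably when the test function is a power of that same density.
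\end{abstract}

\maketitle

\section{Introduction and main result}\label{sec:intro}

This paper concerns the system
\begin{align}\label{eqn:KS}
\left\{\begin{array}{ll}
\partial_t u=\Delta u-\chi\dive(u\nabla\log v) & \text{in }\Omega\times(0,T),\\
\tau\partial_t v=\Delta v-v+u & \text{in }\Omega\times(0,T),\\
\partial_\nu u=\partial_\nu v=0 & \text{on }\partial\Omega\times(0,T),
\end{array}\right.
\end{align}
where $\Omega\subset\mathbb{R}^n$ is a bounded domain with smooth boundary, $\chi>0$ and $\tau\ge0$. Here $u$ is the density of a population of cells and $v$ is the concentration of a signal which they produce. The logarithm expresses the Weber--Fechner law of perception, and goes back to Keller and Segel \cite{KS71}. The initial data will always satisfy
\begin{align}\label{eqn:data}
\begin{array}{l}
u_0\in C(\overline\Omega),\quad u_0\ge0,\quad u_0\not\equiv0,\\
v_0\in W^{1,\infty}(\Omega),\quad \inf_\Omega v_0>0\qquad(\text{only when }\tau>0).
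\end{array}
\end{align}

The basic question about \eqref{eqn:KS} is how large $\chi$ can be before solutions blow up. For $n\ge3$ and $\tau=0$, Nagai and Senba \cite{NS98} showed that radial solutions are global if $\chi<\frac2{n-2}$, and that some of them blow up if $\chi>\frac{2n}{n-2}$. Without symmetry, global existence for $\chi<\frac2n$ is due to Biler \cite{Biler99}, and boundedness in that range to Fujie, Winkler and Yokota \cite{FWY15}. The usual candidate for the threshold is $\frac n{n-2}$, see Fujie and Senba \cite{FS18}. It is the exponent at which $v^\chi$, the equilibrium density in the field of a point source, ceases to be integrable. For $n=3$ the gap between $2/3$ and $3$ has been narrowed only slightly \cite{Kurt25}.

We close this gap, and go past it, in dimensions three and four. Set
\begin{align*}
\chi_3:=\tfrac72,\qquad \chi_4:=2.
\end{align*}

\begin{theorem}\label{thm:main}
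There is an absolute constant $\delta>0$ with the following property. Let $n\in\{3,4\}$, let $\Omega\subset\mathbb{R}^n$ be a bounded domain with smooth boundary, and suppose that
\begin{align*}
0<\chi\le\chi_n+\delta,\qquad 0\le\tau\le\delta.
\end{align*}
Then for all initial data satisfying \eqref{eqn:data} the classical solution of \eqref{eqn:KS} exists for all times, and
\begin{align*}
\sup_{t>0}\big(\|u(t)\|_{L^\infty(\Omega)}+\|v(t)\|_{L^\infty(\Omega)}\big)<\infty.
\end{align*}
In particular, for these $n$ and $\tau$, no blow-up occurs for $\chi\le\frac n{n-2}$, nor for $\chi$ in an interval above this value.
\end{theorem}

The constant $\delta$ depends neither on the data nor on the domain, and the domain need not be convex. We have not computed $\delta$. The theorem does not identify the exact threshold, and it leaves open the cases $n\ge5$ and $\tau>\delta$.

The strategy is taken from the work of Gualdani and Guillen \cite{GG21} on the isotropic Landau equation. They noticed that Hardy's inequality is inherited by the potential of any non-negative density. This makes certain $L^p$ norms of the solution decrease, the admissible $p$ being dictated by Hardy's constant. From there they obtain an $\varepsilon$-Poincar\'e inequality and an $L^\infty$ bound.

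To see what this gives for \eqref{eqn:KS}, let us for the moment drop the boundary and the lower order term, and take $\tau=0$, so that $-\Delta v=u$. With $\phi=u^{p/2}$,
\begin{align*}
\frac1{p-1}\frac{d}{dt}\int u^p\,dx=-\frac4p\int|\nabla\phi|^2\,dx+\chi\int(-\Delta\log v)\phi^2\,dx .
\end{align*}
Every positive superharmonic function satisfies
\begin{align}\label{eqn:Hardy intro}
\int(-\Delta\log v)\phi^2\,dx\le4\int|\nabla\phi|^2\,dx,
\end{align}
which for $v=|x|^{2-n}$ is the classical Hardy inequality with its sharp constant. So the $L^p$ norm decreases when $\chi\le1/p$. The exponent needed for regularity is $p=n/2$, and we arrive at Biler's value $2/n$.

The constant in \eqref{eqn:Hardy intro} cannot be lowered for general $\phi$. However, the only test function we need is $\phi=(-\Delta v)^{p/2}$, and it vanishes wherever $v$ is harmonic. Our main observation is that for this function, with $p=n/2$, the constant $4$ can be replaced by $16/21$ if $n=3$ and by $1$ if $n=4$. Proposition \ref{prop:refined Hardy} is the precise statement. It is proved by exhibiting a vector field whose divergence turns the inequality into a pointwise one. The inequality is coercive, and it is stable when $-\Delta v$ is only close to $u$. This stability lets us treat $\tau>0$, once the ordinary Hardy inequality has been used to control $\partial_tv$.

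\subsection{Short background on the logarithmic Keller--Segel system}

For $\tau=1$, Winkler \cite{Winkler11} obtained global classical solutions when $\chi<\sqrt{2/n}$, by means of the functionals $\int u^pv^{-r}$, and Fujie \cite{Fujie15} proved that they are bounded. This range was enlarged by Lankeit \cite{Lankeit16} in the plane, by Ahn, Kang and Lee \cite{AKL21} in low dimensions, and by Le \cite{Le25} in higher dimensions. Zhao and Zheng \cite{ZZ16} allowed different diffusivities for the two components. When the signal diffuses fast, which corresponds to small $\tau$, their condition reduces to $\chi<2/n$ in the limit. For $n\ge3$ all these ranges stay well below $\frac n{n-2}$. In the plane, Fujie and Senba \cite{FS16} ruled out blow-up for $\tau=0$ and every $\chi$.

The value $\frac n{n-2}$ had previously been approached in two ways. One is to weaken the notion of solution. Lankeit and Winkler \cite{LW17} constructed global generalized solutions for $\tau=1$ when $\chi<\sqrt8$, $n=3$, or $\chi<\frac n{n-2}$, $n\ge4$. Black \cite{Black20} did so for $\tau=0$ and $\chi<\frac n{n-2}$. These constructions do not exclude blow-up. The other way, taken in \cite{FS18}, is to perturb from the nonlocal equation which arises when the cells equilibrate much faster than the signal. That is the regime opposite to ours.

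Several of our tools have a history of their own. Vector fields built from the Hessian of $v$ are familiar from the Liouville theorem of Gidas and Spruck \cite{GS81}. Weighting them by powers of $|\nabla v|$, together with a refined Kato inequality, is the basis of the monotonicity formulas of Colding \cite{Colding12} and of Agostiniani and Mazzieri \cite{AM20}. The reduction of an integral inequality to the positivity of a polynomial follows the method of J\"ungel and Matthes \cite{JM06}. The weight $v^{-r}$ is borrowed from \cite{Winkler11}, and non-convex boundaries are treated by a trace inequality as in \cite{ISY14}.

\subsection{Outline}
Section \ref{sec:Hardy} contains the two forms of Hardy's inequality, and makes no use of the evolution. In Section \ref{sec:Lp} the refined form is applied to a weighted $L^{n/2}$ norm of $u$. The error terms involve $\partial_tv$, and they are absorbed in Section \ref{sec:vt}. Section \ref{sec:Linfty} completes the proof of Theorem \ref{thm:main}.

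From now on $n\in\{3,4\}$ and $p:=n/2$. The letters $c$ and $C$ denote positive absolute constants, and subscripts, as in $C_\Omega$, indicate any further dependence. Integrals over $\Omega$ are with respect to $dx$.

\section{Hardy's inequality and a refinement}\label{sec:Hardy}

Throughout this section $u$ and $v$ are arbitrary smooth positive functions on $\overline\Omega$, with $\partial_\nu v=0$ on $\partial\Omega$. We write
\begin{align*}
Y:=\nabla\log v,\qquad f:=-\Delta v,\qquad g:=v|Y|^2,\qquad M:=D^2v-(\Delta v)I .
\end{align*}
The symmetric matrix $M$ is divergence free, and $\tr M=(n-1)f$. Moreover,
\begin{align}\label{eqn:basic}
DY=\frac{M-fI}{v}-Y\otimes Y,\qquad \dive Y=-\frac{f+g}{v},\qquad \nabla g=2MY-(2f+g)Y.
\end{align}

The following well known variant of \eqref{eqn:Hardy intro} requires no sign on $f$.

\begin{lemma}\label{lem:Hardy}
For $r\ge0$ and $\phi\in C^1(\overline\Omega)$,
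\begin{align*}
\io v^{-r}\Big(\frac fv+\frac12|Y|^2\Big)\phi^2\le2\io v^{-r}|\nabla\phi|^2 .
\end{align*}
\end{lemma}

\begin{proof}
The divergence of $v^{-r}\phi^2Y$ has zero integral, so
\begin{align*}
\io v^{-r}\Big(\frac fv+(1+r)|Y|^2\Big)\phi^2=2\io v^{-r}\phi\,\nabla\phi\cdot Y .
\end{align*}
Now use $2\phi\nabla\phi\cdot Y\le2|\nabla\phi|^2+\frac12\phi^2|Y|^2$.
\end{proof}

The refinement involves the quantity
\begin{align}\label{eqn:D}
\cD:=\io v^{-r}\Big(u^{p-2}|\nabla u|^2+\frac{u^{p+1}+g^{p+1}}{v}\Big).
\end{align}
We shall often use that, by Young's inequality and for any $\eta>0$,
\begin{align}\label{eqn:Young}
u^p|Y|^2=\frac{u^pg}{v}\le\frac{u^{p+1}+g^{p+1}}v,\qquad
u^p+g^p\le\eta\,\frac{u^{p+1}+g^{p+1}}v+C_\eta v^p .
\end{align}

\begin{prop}\label{prop:refined Hardy}
There is an absolute constant $\delta_1\in(0,\frac12]$ such that, for $0\le r\le\delta_1$ and $0\le\chi\le\chi_n+\delta_1$,
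\begin{align*}
\chi\io v^{-r}u^{p-1}\nabla u\cdot Y+c\,\cD
&\le\io v^{-r}u^{p-2}|\nabla u|^2\\
&\quad+C\io v^{-1-r}|\Delta v+u|^{p+1}+C_\Omega\io v^{p-r}.
\end{align*}
\end{prop}

For $\phi=u^{p/2}$ and $r=0$, the proof of Lemma \ref{lem:Hardy} uses the field $u^pY$. To prove the proposition we use instead
\begin{align*}
V:=(a_0g^{p-1}+a_1u)MY-(b_0g^p+b_1ug^{p-1}+b_2u^p)Y,
\end{align*}
with the coefficients
\begin{align*}
\begin{array}{c|ccccc}
 & a_0&a_1&b_0&b_1&b_2\\ \hline
n=3&8&0&23/2&5&1/2\\
n=4&3/4&1&3/4&7/4&7/8
\end{array}
\end{align*}
Since $Y\mapsto|Y|Y$ is of class $C^1$, we have $V\in C^1(\overline\Omega)$ in both cases. Let
\begin{align*}
\fd:=u^{p-2}|\nabla u|^2+\frac{u^{p+1}+g^{p+1}}v+g^{p-2}|MY|^2,\qquad
\fe:=\frac{|f-u|^{p+1}}v,
\end{align*}
where the last term of $\fd$ is taken to be zero at points with $Y=0$.

\begin{lemma}\label{lem:pointwise}
At every point of $\Omega$,
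\begin{align}\label{eqn:pointwise}
u^{p-2}|\nabla u|^2-\chi_nu^{p-1}\nabla u\cdot Y+\dive V\ge c\,\fd-C\fe .
\end{align}
\end{lemma}

\begin{proof}
\emph{Step 1: critical points of $v$.} At a point where $Y=0$, the terms of $V$ containing $g$ have zero derivative. For $n=4$ we have $|M|^2\ge\frac14(\tr M)^2=\frac94f^2$, and so at such a point
\begin{align*}
\dive(MY)=\frac{|M|^2-3f^2}v\ge-\frac{3f^2}{4v}.
\end{align*}
Hence, in both dimensions, $v\dive V\ge b_2u^pf-\frac34a_1uf^2$. When $f=u$ the right side equals $\frac12u^{p+1}$ if $n=3$, and $\frac18u^{p+1}$ if $n=4$. For general $f$, Young's inequality shows it is at least $cu^{p+1}-C|f-u|^{p+1}$. This is \eqref{eqn:pointwise}.

\smallskip
\emph{Step 2: reduction to an algebraic inequality.} At a point where $Y\ne0$, let $e=Y/|Y|$. Define numbers $s>0$, $\sigma$, $h$, $U_1$, and vectors $\zeta$, $U'$ orthogonal to $e$, by
\begin{align*}
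u=gs,\qquad f=g\sigma,\qquad Me=g(he+\zeta),\qquad \nabla u=g|Y|U,\quad U=U_1e+U'.
\end{align*}
In an orthonormal basis starting with $e$, the lower $(n-1)\times(n-1)$ block of $M/g$ has trace $(n-1)\sigma-h$. By Cauchy--Schwarz,
\begin{align*}
\frac{|M|^2}{g^2}\ge h^2+2|\zeta|^2+\frac{((n-1)\sigma-h)^2}{n-1}.
\end{align*}
Since $\dive(MY)=M:DY$ and $g/v=|Y|^2$, the identities \eqref{eqn:basic} give
\begin{align*}
\dive(MY)&\ge g|Y|^2\Big(\frac n{n-1}h^2-(2\sigma+1)h+2|\zeta|^2\Big),\\
\nabla g&=g|Y|\big((2h-2\sigma-1)e+2\zeta\big),\qquad \dive Y=-|Y|^2(\sigma+1).
\end{align*}
Put $\mu:=g^p|Y|^2=g^{p+1}/v$. By the product rule, for $j\in\{0,1,p\}$,
\begin{align*}
\mu^{-1}\dive(u^jg^{p-j}Y)&=js^{j-1}U_1+s^j\big[(p-j)(2h-2\sigma-1)-\sigma-1\big],\\
\mu^{-1}\dive(g^{p-1}MY)&\ge\Big(2p-2+\frac n{n-1}\Big)h^2-p(2\sigma+1)h+2p|\zeta|^2,
\end{align*}
and, when $n=4$,
\begin{align*}
\mu^{-1}\dive(uMY)\ge U_1h+U'\cdot\zeta+s\Big(\frac43h^2-(2\sigma+1)h+2|\zeta|^2\Big).
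\end{align*}
The first two terms of \eqref{eqn:pointwise} equal $\mu(s^{p-2}|U|^2-\chi_ns^{p-1}U_1)$. As $a_0,a_1\ge0$, the left side of \eqref{eqn:pointwise} is at least $\mu T(\sigma)$, where $T(\sigma)$ is the expression obtained by substituting the right sides above.

We claim that
\begin{align}\label{eqn:claim}
T(s)\ge cN,\qquad N:=s^{p-2}|U|^2+(1+a_1s)h^2+|\zeta|^2+1+s^{p+1}.
\end{align}
Assume this for now. The function $T$ is affine in $\sigma$, and
\begin{align*}
|T(\sigma)-T(s)|\le C|\sigma-s|\big(1+s^p+(1+a_1s)|h|\big)\le C|\sigma-s|\,N^{\frac p{p+1}} .
\end{align*}
For the last inequality, note that $|h|\le N^{1/2}\le N^{3/5}$ if $n=3$, and that $(1+s)|h|\le(1+s)^{1/2}N^{1/2}\le CN^{2/3}$ if $n=4$. By Young's inequality, $T(\sigma)\ge cN-C|\sigma-s|^{p+1}$. Since $\mu N\ge\fd$ and $\mu|\sigma-s|^{p+1}=\fe$, we obtain \eqref{eqn:pointwise}.

\smallskip
\emph{Step 3: proof of \eqref{eqn:claim} for $n=3$.} Here
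\begin{align*}
T(s)&=s^{-1/2}|U|^2-\tfrac72s^{1/2}U_1+8\big[\tfrac52h^2-\tfrac32(2s+1)h+3|\zeta|^2\big]
-\tfrac{23}2\big[3h-4s-\tfrac52\big]\\
&\quad-5\big[U_1+s(h-2s-\tfrac32)\big]-\tfrac12\big[\tfrac32s^{1/2}U_1-s^{5/2}-s^{3/2}\big]\\
&=s^{-1/2}|U|^2-\big(\tfrac{17}4s^{1/2}+5\big)U_1+20h^2-\big(29s+\tfrac{93}2\big)h+24|\zeta|^2\\
&\quad+\tfrac12s^{5/2}+10s^2+\tfrac12s^{3/2}+\tfrac{107}2s+\tfrac{115}4 .
\end{align*}
Let $U_*=\frac18(17s+20s^{1/2})$ and $h_*=\frac1{80}(58s+93)$. Completing the squares,
\begin{align*}
T(s)=s^{-1/2}\big((U_1-U_*)^2+|U'|^2\big)+20(h-h_*)^2+24|\zeta|^2+\tfrac1{320}P_3(s^{1/2}),
\end{align*}
where
\begin{align*}
P_3(\xi)&=160\xi^5-164\xi^4-1285\xi^3+2932\xi^2-2000\xi+551\\
&=(10\xi+34)(4\xi^2-9\xi+4)^2+\xi(33\xi^2-190\xi+288)+12\xi^4+7 .
\end{align*}
Because $190^2=36100<38016=4\cdot33\cdot288$, the polynomial $P_3$ is positive on $[0,\infty)$. Thus $P_3(s^{1/2})\ge c(1+s^{5/2})$. Since $s^{-1/2}U_*^2+h_*^2\le C(1+s^{5/2})$, the claim follows.

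\smallskip
\emph{Step 4: proof of \eqref{eqn:claim} for $n=4$.} Now
\begin{align*}
T(s)&=|U|^2-2sU_1+\tfrac34\big[\tfrac{10}3h^2-2(2s+1)h+4|\zeta|^2\big]\\
&\quad+U_1h+U'\cdot\zeta+s\big[\tfrac43h^2-(2s+1)h+2|\zeta|^2\big]-\tfrac34\big[4h-5s-3\big]\\
&\quad-\tfrac74\big[U_1+s(2h-3s-2)\big]-\tfrac78\big[2sU_1-s^3-s^2\big]\\
&=T_\perp+U_1^2-\tfrac14(15s+7-4h)U_1+\big(\tfrac52+\tfrac43s\big)h^2-\big(2s^2+\tfrac{15}2s+\tfrac92\big)h\\
&\quad+\tfrac78s^3+\tfrac{49}8s^2+\tfrac{29}4s+\tfrac94,
\end{align*}
with $T_\perp:=|U'|^2+U'\cdot\zeta+(3+2s)|\zeta|^2\ge\frac12(|U'|^2+|\zeta|^2)$. Let
\begin{align*}
U_*=\frac{15s+7-4h}8,\qquad h_*=\frac{3(16s^2+45s+29)}{4(16s+27)} .
\end{align*}
Completing the square first in $U_1$ and then in $h$,
\begin{align*}
&T(s)-T_\perp-(U_1-U_*)^2\\
&\qquad=\frac{16s+27}{12}h^2-\frac{16s^2+45s+29}8h+\frac{56s^3+167s^2+254s+95}{64}\\
&\qquad=\frac{16s+27}{12}(h-h_*)^2+\frac{P_4(s)}{64(16s+27)},
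\end{align*}
where
\begin{align*}
P_4(s)&=128s^4-136s^3-286s^2+548s+42\\
&=8s^2(4s-5)^2+s(184s^2-486s+548)+42 .
\end{align*}
As $486^2<4\cdot184\cdot548$, the polynomial $P_4$ is positive on $[0,\infty)$, and so $T(s)\ge c(1+s^3)$. Since $(1+s)h_*^2\le C(1+s^3)$, we also get $T(s)\ge c(1+s)h^2$. Finally $U_*^2\le C(1+s^2+h^2)$, and therefore $T(s)\ge cU_1^2$. This proves the claim and the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:refined Hardy}]
Let
\begin{align*}
A:=\io v^{-r}u^{p-2}|\nabla u|^2,\qquad B:=\io v^{-r}u^{p-1}\nabla u\cdot Y .
\end{align*}
We integrate \eqref{eqn:pointwise} against $v^{-r}$ and find
\begin{align}\label{eqn:integrated}
A-\chi_nB\ge\io v^{-r}(c\,\fd-C\fe)-r\io v^{-r}V\cdot Y-\int_{\partial\Omega}v^{-r}V\cdot\nu\,dS .
\end{align}
By Cauchy--Schwarz and \eqref{eqn:Young} we have $|V||Y|\le C\fd$. So the second integral on the right is absorbed by the first if $r$ is below an absolute constant.

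On $\partial\Omega$ the field $Y$ is tangential. Differentiating $\nabla v\cdot\nu=0$ along $Y$ gives
\begin{align*}
|MY\cdot\nu|=|D^2v\,Y\cdot\nu|\le C_\Omega|Y||\nabla v|=C_\Omega g .
\end{align*}
Hence $v^{-r}|V\cdot\nu|\le C_\Omega\Phi$, where $\Phi:=v^{-r}(u^p+g^p)\in C^1(\overline\Omega)$. Where $g>0$, \eqref{eqn:basic} and Young's inequality yield
\begin{align*}
g^{p-2}|\nabla g|^2\le Cg^{p-2}|MY|^2+C\,\frac{g^{p-1}(f^2+g^2)}v\le C(\fd+\fe).
\end{align*}
It follows that $|\nabla\Phi|^2\le C\Phi\,v^{-r}(\fd+\fe)$ in $\Omega$. We use the trace inequality in $W^{1,1}(\Omega)$, then Cauchy--Schwarz, and then the second inequality in \eqref{eqn:Young}. For every $\eta>0$ this gives
\begin{align*}
\int_{\partial\Omega}v^{-r}|V\cdot\nu|\,dS\le C_\Omega\io(\Phi+|\nabla\Phi|)
\le\eta\io v^{-r}(\fd+\fe)+C_{\Omega,\eta}\io v^{p-r}.
\end{align*}
Taking for $\eta$ a small absolute constant, we deduce from \eqref{eqn:integrated} that
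\begin{align}\label{eqn:at chi n}
A-\chi_nB\ge c\,\cD-E,\qquad E:=C\io v^{-r}\fe+C_\Omega\io v^{p-r}.
\end{align}
This is the assertion for $\chi=\chi_n$.

By \eqref{eqn:Young}, $|B|\le(A\cD)^{1/2}\le\cD$. Thus \eqref{eqn:at chi n} remains true, with half the constant $c$, when $\chi_n$ is replaced by $\chi_n+\delta_1$ and $\delta_1\le c/2$. It also implies $c\,\cD\le A+\chi_n(A\cD)^{1/2}+E$, and so $\cD\le C(A+E)$, which is the assertion for $\chi=0$. The remaining values of $\chi$ follow by convex combination.
\end{proof}

The range of $\chi$ in Theorem \ref{thm:main} is determined by Proposition \ref{prop:refined Hardy} alone, and our coefficients were chosen for ease of verification. This suggests the following question.

\begin{problem}
For $n\ge3$ and $p=n/2$, find
\begin{align*}
\Lambda_n:=\inf\frac{\int_{\mathbb{R}^n}u^{p-2}|\nabla u|^2\,dx}{\int_{\mathbb{R}^n}u^{p-1}\nabla u\cdot\nabla\log v\,dx},\qquad v=(-\Delta)^{-1}u,
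\end{align*}
the infimum being taken over smooth, positive, bounded and integrable $u$ for which the numerator is finite.
\end{problem}

Inequality \eqref{eqn:Hardy intro} gives $\Lambda_n\ge\frac2n$. The function $v=(1+|x|^2)^{-\frac{n-2}2}$, for which $u$ is a multiple of $v^{\frac{n+2}{n-2}}$, gives $\Lambda_n\le\frac{n+2}{n-2}$.

\section{Propagation of a weighted $L^{n/2}$ bound}\label{sec:Lp}

We start with some standard facts. For data as in \eqref{eqn:data}, system \eqref{eqn:KS} has a unique classical solution on a maximal interval $[0,T_*)$. The function $u$ is continuous up to $t=0$, both components are smooth and positive on $\overline\Omega\times(0,T_*)$, and $\io u(t)=\io u_0$. If $T_*<\infty$, then $u$ is unbounded on $\Omega\times(0,T_*)$. See \cite{FWY15} for $\tau=0$, and \cite{BBTW15,Lankeit16} for $\tau>0$.

Let $1\le q_1\le q_2\le\infty$ and $\kappa=\frac n2(\frac1{q_1}-\frac1{q_2})$. The Neumann heat semigroup satisfies \cite[Lemma 1.3]{Winkler10}
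\begin{align}\label{eqn:semigroup}
\begin{split}
\|e^{\theta\Delta}w\|_{L^{q_2}}&\le C_{\Omega,q_1,q_2}(1+\theta^{-\kappa})\|w\|_{L^{q_1}},\\
\|\nabla e^{\theta\Delta}w\|_{L^{q_2}}&\le C_{\Omega,q_1,q_2}(1+\theta^{-\kappa-\frac12})\|w\|_{L^{q_1}} .
\end{split}
\end{align}
The signal is given by
\begin{align}\label{eqn:Duhamel}
v(t)=e^{\frac t\tau(\Delta-1)}v_0+\int_0^{t/\tau}e^{-\theta}e^{\theta\Delta}u(t-\tau\theta)\,d\theta,
\end{align}
where for $\tau=0$ the first term is absent and the integral runs over $(0,\infty)$. Conservation of mass then implies
\begin{align}\label{eqn:v bounds}
\inf_{\Omega\times(0,T_*)}v>0,\qquad
\sup_{0<t<T_*}\|v(t)\|_{L^q}<\infty\quad\text{for }1\le q<\frac n{n-2}.
\end{align}
Indeed, the second bound follows from \eqref{eqn:semigroup} with $q_1=1$. The first holds for $t\ge2\tau$ because the heat kernel has a positive lower bound for $1\le\theta\le2$, and for $t<2\tau$ because then $v\ge e^{-2}\inf v_0$.

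In this section and the next we assume
\begin{align*}
0<\chi\le\chi_n+\delta_1,\qquad 0\le\tau\le1,\qquad 0<r\le\delta_1,
\end{align*}
and we use the notation of Section \ref{sec:Hardy} at each time $t\in(0,T_*)$. The flux $J:=\nabla u-\chi uY$ satisfies $\partial_tu=\dive J$ in $\Omega$ and $J\cdot\nu=0$ on $\partial\Omega$. By \eqref{eqn:Young},
\begin{align}\label{eqn:flux}
\io v^{-r}u^{p-2}|J|^2\le C\cD .
\end{align}
To measure $\partial_tv$ we introduce
\begin{align*}
W:=(\partial_tv,u),\qquad\rho:=|W|,\qquad
\cK:=\io v^{-r}\Big[\rho^{p-2}|\nabla W|^2+\rho^p\Big(\frac uv+|Y|^2+1\Big)\Big].
\end{align*}
The purpose of the second component of $W$ is to ensure that $\rho\ge u>0$. Since $p\le2$, this gives $\rho^{p-2}\le u^{p-2}$.

\begin{lemma}\label{lem:Lp}
There are absolute constants $\delta_2,c_2,C_2>0$ such that, if $r\le\delta_2$,
\begin{align*}
\frac d{dt}\io v^{-r}u^p+c_2\cD\le C_2(r^p+\tau^p)\cK+C_\Omega\io v^{p-r}.
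\end{align*}
\end{lemma}

\begin{proof}
After an integration by parts,
\begin{align*}
\frac d{dt}\io v^{-r}u^p&=-p(p-1)\io v^{-r}\big(u^{p-2}|\nabla u|^2-\chi u^{p-1}\nabla u\cdot Y\big)\\
&\quad+pr\io v^{-r}u^{p-1}Y\cdot J-r\io v^{-1-r}u^p\,\partial_tv .
\end{align*}
Since $\Delta v+u=v+\tau\partial_tv$, Proposition \ref{prop:refined Hardy} bounds the first term on the right by
\begin{align*}
-c\,\cD+C\tau^{p+1}\io v^{-1-r}|\partial_tv|^{p+1}+C_\Omega\io v^{p-r}.
\end{align*}
The second term is at most $Cr\cD$, by \eqref{eqn:Young} and \eqref{eqn:flux}. The third is at most $\eta\cD+C_\eta r^p\cK$ for any $\eta>0$, because
\begin{align*}
ru^p|\partial_tv|\le\eta u^{p+1}+C_\eta r^pu|\partial_tv|^p .
\end{align*}
We take $\eta$ and $\delta_2$ to be small absolute constants. It only remains to show that
\begin{align}\label{eqn:vt cubed}
\tau\io v^{-1-r}|\partial_tv|^{p+1}\le C\cK .
\end{align}
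Write $m=\partial_tv$, and test the equation $\tau m=\Delta v-v+u$ with $v^{-1-r}|m|^{p-1}m$. The left side of \eqref{eqn:vt cubed} is then seen to equal
\begin{align*}
\io v^{-r}\Big[|m|^{p-1}m\Big(\frac uv-1+(1+r)|Y|^2\Big)-p|m|^{p-1}\nabla m\cdot Y\Big].
\end{align*}
As $|m|\le\rho$ and $\rho^{p-1}|\nabla m||Y|\le\rho^{p-2}|\nabla W|^2+\rho^p|Y|^2$, this is at most $C\cK$.
\end{proof}

\section{Controlling the time derivative of the signal}\label{sec:vt}

The next lemma gains a multiple $r\cK$. This will outweigh the loss $(r^p+\tau^p)\cK$ in Lemma \ref{lem:Lp}, because $p>1$. The gain comes from differentiating the weight $v^{-r}$ and applying Hardy's inequality.

\begin{lemma}\label{lem:vt}
There are absolute constants $\delta_3,C_3>0$ such that, if $r\le\delta_3$,
\begin{align*}
\tau\frac d{dt}\io v^{-r}\rho^p+\frac r4\,\cK\le C_3\cD+C_3\io v^{p-r}.
\end{align*}
\end{lemma}

\begin{proof}
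We differentiate the equation for $v$ in time and use $\partial_tu=\dive J$. This gives
\begin{align*}
\tau\partial_tW=\Delta W-W+\dive R+(0,u),\qquad R:=(J,\ \tau J-\nabla u),
\end{align*}
with the divergence taken in each component. On $\partial\Omega$ we have $\partial_\nu W=0$ and $R\cdot\nu=0$. Set $F:=\rho^{p-2}W$ and $G:=\rho^{p-2}|\nabla W|^2$. Then
\begin{align*}
\tau\frac d{dt}\io v^{-r}\rho^p=p\io v^{-r}F\cdot\tau\partial_tW-r\io v^{-r}\rho^p\,\frac{\tau\partial_tv}v=:(\mathrm{I})+(\mathrm{II}).
\end{align*}
For $\tau=0$ both $(\mathrm I)$ and $(\mathrm{II})$ vanish, and the estimates below hold unchanged.

The derivative of the map $W\mapsto|W|^{p-2}W$ is symmetric, with eigenvalues $\rho^{p-2}$ and $(p-1)\rho^{p-2}$. Therefore $\nabla F:\nabla W\ge\frac12G$ and $|\nabla F|\le\rho^{p-2}|\nabla W|$. Integrating by parts and using Cauchy--Schwarz, with $\frac32\le p\le2$,
\begin{align*}
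(\mathrm I)&=-p\io v^{-r}(\nabla F-rF\otimes Y):(\nabla W+R)-p\io v^{-r}\rho^p+p\io v^{-r}\rho^{p-2}u^2\\
&\le\io v^{-r}\Big[-\frac12G-\rho^p+Cr^2\rho^p|Y|^2+C\rho^{p-2}|R|^2+2u^p\Big].
\end{align*}
Since $\rho^{p-2}\le u^{p-2}$, the last two terms contribute at most $C\cD+C\io v^{p-r}$, by \eqref{eqn:flux} and \eqref{eqn:Young}.

For $(\mathrm{II})$ we substitute $\tau\partial_tv=u-v-f$ and apply Lemma \ref{lem:Hardy} to $\phi=\rho^{p/2}$, which satisfies $|\nabla\phi|^2\le G$. We get
\begin{align*}
(\mathrm{II})=r\io v^{-r}\rho^p\Big(\frac fv-\frac uv+1\Big)
\le r\io v^{-r}\Big[2G+\rho^p-\rho^p\Big(\frac uv+\frac12|Y|^2\Big)\Big].
\end{align*}
In the sum of the two estimates, the coefficients of $G$, $\rho^p$, $\rho^pu/v$ and $\rho^p|Y|^2$ are, respectively,
\begin{align*}
-\tfrac12+2r,\qquad-1+r,\qquad-r,\qquad-\tfrac r2+Cr^2 .
\end{align*}
Each of them is at most $-r/4$ when $r$ is small.
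\end{proof}

We can now fix the constant in Theorem \ref{thm:main}. Let
\begin{align*}
\lambda:=\min\Big\{1,\frac{c_2}{2C_3}\Big\},\qquad
\delta:=\min\Big\{\delta_1,\delta_2,\delta_3,\Big(\frac\lambda{16C_2}\Big)^{\frac1{p-1}}\Big\},
\end{align*}
and keep the smaller of the two values of $\delta$ obtained for $n=3$ and $n=4$. Fix also $t_0\in(0,T_*)$. From here on $K$ denotes constants that may depend on $\Omega$, $\chi$, $\tau$, $t_0$ and the initial data, but not on time.

\begin{cor}\label{cor:drift}
Under the assumptions of Theorem \ref{thm:main},
\begin{align*}
\int_I\io|\nabla\log v|^{n+2}\,dx\,dt\le K
\end{align*}
for every interval $I\subset[t_0,T_*)$ of length at most one.
\end{cor}

\begin{proof}
Take $r=\delta$ and
\begin{align*}
\cE:=\io v^{-r}(u^p+\lambda\tau\rho^p).
\end{align*}
Since $\tau\le r$, we have $C_2(r^p+\tau^p)\le\lambda r/8$. Adding $\lambda$ times the inequality of Lemma \ref{lem:vt} to that of Lemma \ref{lem:Lp},
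\begin{align*}
\frac{d\cE}{dt}+\frac{c_2}2\cD+\frac{\lambda r}8\cK\le C_\Omega\io v^{p-r}\le K .
\end{align*}
The last step uses \eqref{eqn:v bounds}, which applies because $1\le p-r<\frac n{n-2}$. As $\cE\le2\cK$, the function $\cE$ is bounded on $[t_0,T_*)$. Integration over $I$ then gives $\int_I\cD\,dt\le K$. Finally,
\begin{align*}
\cD\ge\io v^{-1-r}g^{p+1}=\io v^{p-r}|Y|^{n+2},
\end{align*}
and $v$ is bounded from below by \eqref{eqn:v bounds}.
\end{proof}

\section{An $\varepsilon$-Poincar\'e inequality and the $L^\infty$ estimate}\label{sec:Linfty}

Corollary \ref{cor:drift} puts the drift in the scale invariant space $L^{n+2}$ of space-time. What is left is a standard linear argument, which we include in order to obtain bounds that are uniform in time. The assumptions of Theorem \ref{thm:main} are in force.

\begin{lemma}\label{lem:Poincare}
For $\varepsilon>0$ and $\phi\in H^1(\Omega)$,
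\begin{align*}
\io|Y|^2\phi^2\le\varepsilon\|\phi\|_{H^1}^2+C_\Omega\,\varepsilon^{-\frac n2}\|Y\|_{L^{n+2}}^{n+2}\io\phi^2 .
\end{align*}
\end{lemma}

\begin{proof}
By the H\"older and Sobolev inequalities, the left side is at most
\begin{align*}
\|Y\|_{L^{n+2}}^2\|\phi\|_{L^{2(n+2)/n}}^2
\le C_\Omega\|Y\|_{L^{n+2}}^2\|\phi\|_{H^1}^{\frac{2n}{n+2}}\|\phi\|_{L^2}^{\frac4{n+2}} .
\end{align*}
We conclude by Young's inequality.
\end{proof}

\begin{lemma}\label{lem:Lq}
The norm $\|u(t)\|_{L^{2n}}$ is bounded on $[0,T_*)$.
\end{lemma}

\begin{proof}
Let $q=2n$, $\phi=u^{q/2}$ and $\psi(t)=\io u^q$. The first equation in \eqref{eqn:KS} and Cauchy--Schwarz give
\begin{align*}
\psi'\le-\frac{2(q-1)}q\io|\nabla\phi|^2+\frac{q(q-1)\chi^2}2\io|Y|^2\phi^2 .
\end{align*}
By Lemma \ref{lem:Poincare},
\begin{align*}
\psi'+\tfrac12\|\phi\|_{H^1}^2\le k(t)\psi,\qquad k(t):=C_\Omega\big(1+\|Y(t)\|_{L^{n+2}}^{n+2}\big).
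\end{align*}
By Corollary \ref{cor:drift}, there is $K_0$ such that $\int_{t_1}^{t_2}k\,dt\le K_0(t_2-t_1+1)$ whenever $t_0\le t_1\le t_2<T_*$.

Interpolating $L^q$ between $L^1$ and $L^{qn/(n-2)}$, and using conservation of mass and the Sobolev inequality, we have $\psi\le K\|\phi\|_{H^1}^{2\beta}$ for some $\beta\in(0,1)$. Hence $(K_0+1)\psi\le\frac12\|\phi\|_{H^1}^2+K$, and
\begin{align*}
\psi'\le(k-K_0-1)\psi+K .
\end{align*}
Gronwall's lemma yields $\psi(t)\le e^{K_0}(\psi(t_0)+K)$ on $[t_0,T_*)$. On $[0,t_0]$ the function $u$ is bounded by continuity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We apply \eqref{eqn:semigroup}, with $q_1=2n$ and $q_2=\infty$, to \eqref{eqn:Duhamel}. By Lemma \ref{lem:Lq}, $v$ is bounded on $\Omega\times(0,T_*)$ and $\nabla v$ is bounded on $\Omega\times[t_0,T_*)$. Together with \eqref{eqn:v bounds}, this gives $\|u(t)Y(t)\|_{L^{2n}}\le K$ for $t\ge t_0$.

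The dual form of the gradient estimate in \eqref{eqn:semigroup} says that
\begin{align*}
\|e^{\theta\Delta}\dive Z\|_{L^\infty}\le C_\Omega(1+\theta^{-3/4})\|Z\|_{L^{2n}}
\end{align*}
for smooth fields $Z$ with $Z\cdot\nu=0$ on $\partial\Omega$. From the formula
\begin{align*}
u(t)=e^{(t-t_0)(\Delta-1)}u(t_0)+\int_0^{t-t_0}e^{-\theta}e^{\theta\Delta}\big[u-\chi\dive(uY)\big](t-\theta)\,d\theta
\end{align*}
we obtain, for all $t\in[t_0,T_*)$,
\begin{align*}
\|u(t)\|_{L^\infty}\le\|u(t_0)\|_{L^\infty}+K\int_0^\infty e^{-\theta}(1+\theta^{-3/4})\,d\theta .
\end{align*}
So $u$ is bounded on $\Omega\times(0,T_*)$. Consequently $T_*=\infty$, and the theorem follows.
\end{proof}

\end{document}
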